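\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}

\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{exam}[theo]{Example}

\theoremstyle{remark}
\newtheorem*{rema}{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\ko}{\Bbbk}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\chr}{char}
\def\le{\leqslant}
\def\ge{\geqslant}

\begin{document}

\title[Hyperbolic manifolds and Massey products]{Arithmetic hyperbolic manifolds, virtual fibers and Massey products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every closed arithmetic hyperbolic manifold of simplest type and dimension $n\ge 4$ has, for each $r$, a finite cover with nontrivial Massey products of all orders $3,\ldots,r$. These are products of one-dimensional classes, with coefficients in any given field of characteristic different from~2. The result covers all closed arithmetic hyperbolic manifolds of even dimension $n\ge4$, and extends to the closed Gromov--Piatetski-Shapiro manifolds of dimension $n\ge 5$. The products are carried by a convex cocompact subgroup assembled from planar surfaces and fibered 3-manifolds.
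\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to decide whether a closed real hyperbolic manifold of a given dimension $n\ge4$ can have nontrivial Massey products of arbitrarily high order. We show that it can, and that for \emph{every} closed arithmetic $n$-manifold of simplest type such products appear in finite covers (Theorem~\ref{main}). Closed complex hyperbolic manifolds behave in the opposite way: they are K\"ahler, so all their rational Massey products of order at least three are trivial~\cite{DGMS}. In dimension~3 individual examples are easy to find, since by Myers~\cite{My} any closed oriented 3-manifold is homology cobordant to a hyperbolic one. Sun~\cite{Sun} proved that each closed oriented hyperbolic 3-manifold has a finite cover mapping with nonzero degree to any given closed oriented 3-manifold, and Taylor~\cite{Ta} showed that nontrivial rational \emph{triple} products stay nontrivial under such maps. Together with the retraction theorem of Bergeron, Haglund and Wise~\cite{BHW}, this yields triple products in covers of arithmetic manifolds of simplest type. That argument stops at order three: Milivojevi\'c, Stelzig and Zoller~\cite{MSZ} found a nontrivial quadruple product which becomes trivial under a map of nonzero degree. We know of no earlier example of a closed hyperbolic manifold of dimension at least four with a nontrivial product of order at least four.

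Let $K\subset\R$ be a totally real number field with ring of integers $\mathcal O_K$. Let $f$ be a quadratic form on $V=K^{n+1}$ which has signature $(n,1)$ over $\R$ and is positive definite under all other embeddings of $K$. We realize the hyperbolic space $\HH^n$ as a sheet of the hyperboloid $f=-1$ in $V\otimes_K\R$. Denote by $\Gamma(f)$ the group of matrices in $SO(f,\mathcal O_K)$ preserving this sheet. It is a lattice, and it is cocompact exactly when $f$ is anisotropic over~$K$, see~\cite[Chapters 5, 6]{Mo}.

\begin{defi}
A closed hyperbolic manifold $M=\Gamma\backslash\HH^n$ is \emph{arithmetic of simplest type} if $\Gamma$ is commensurable, up to conjugation, with a group $\Gamma(f)$.
\end{defi}

For even $n$ every closed arithmetic hyperbolic $n$-manifold is of this type~\cite[\S 6.4]{Mo}. A group is called \emph{compact special} if it is the fundamental group of a compact special cube complex~\cite{HW}. This property passes to subgroups of finite index, and Agol's RFRS property~\cite{Ag} passes to all subgroups. Apart from this, both notions will be used only through the theorems quoted here and in Section~\ref{sfib}.

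\begin{theo}[{\cite{BHW}, \cite{HW}, \cite{Ha}, \cite[Corollary 2.3]{Ag}}]\label{special}
\hfill
\begin{itemize}
\item[(a)] The fundamental group of a closed arithmetic hyperbolic manifold of simplest type has a subgroup of finite index which is compact special and RFRS.
\item[(b)] In a word-hyperbolic compact special group, every quasiconvex subgroup is a retract of a subgroup of finite index.
\end{itemize}
\end{theo}

Fix a field $\ko$. A Massey product $\langle\alpha_1,\ldots,\alpha_k\rangle$, see~\cite{Kr}, is \emph{nontrivial} if it is defined and does not contain zero. All defining systems are allowed here. We only consider classes $\alpha_i$ of degree one, and we identify the cohomology of an aspherical space with that of its fundamental group.

Let $U=U_{k+1}(\ko)$ be the group of upper unitriangular matrices of size $k+1$, and let $E_{a,b}$ be the matrix units. Denote by $U^i$ the subgroup of matrices whose $(a,b)$-entries vanish for $0<b-a<i$. Then
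$$
U^1=U,\qquad U^{k+1}=\{I\},\qquad [U^i,U^j]\subset U^{i+j},
$$
and $U^i/U^{i+1}\cong\ko^{k+1-i}$. The class of a matrix modulo $U^2$ is its superdiagonal. Dwyer described Massey products in these terms.

\begin{theo}[{\cite[Theorem 2.4]{Dw}}]\label{dwyer}
Let $\pi$ be a group and $\alpha_1,\ldots,\alpha_k\in H^1(\pi;\ko)$. The product $\langle\alpha_1,\ldots,\alpha_k\rangle$ is defined if and only if there is a homomorphism $\pi\to U/U^k$ with superdiagonal $(-\alpha_1,\ldots,-\alpha_k)$. It contains zero if and only if there is a homomorphism $\pi\to U$ with this superdiagonal.
\end{theo}

Thus $\pi$ has a nontrivial $k$-fold product precisely when some homomorphism $\pi\to U/U^k$ is not congruent modulo $U^2$ to any homomorphism $\pi\to U$.

\section{Rational subspaces and orthogonal complexes}

In this section we describe the totally geodesic pieces used in the construction and the way they are glued.

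Since we are free to pass to finite covers, we assume from now on that $f$ is anisotropic and that $\Gamma$ is a torsion-free, compact special, RFRS subgroup of finite index in $\Gamma(f)$. A subgroup $H\subset\Gamma$ is quasiconvex if and only if it is \emph{convex cocompact}, that is, finitely generated with an orbit map $H\to\HH^n$ that is a quasi-isometric embedding. Theorem~\ref{special} has the following standard consequence.

\begin{prop}\label{separ}
Let $H\subset G\subset\Gamma$ be subgroups, with $H$ convex cocompact, and let $T$ be a finite subset of $G\setminus H$. Then $G$ has a subgroup of finite index which contains $H$, retracts onto $H$ and is disjoint from~$T$.
\end{prop}
\begin{proof}
Restricting a retraction given by Theorem~\ref{special}(b), we get a retraction $\sigma\colon G'\to H$ with $G'$ of finite index in $G$. For $t\in T\cap G'$ we have $t^{-1}\sigma(t)\ne1$. Since $\Gamma$ is residually finite, there is a homomorphism $\theta$ from $G'$ to a finite group which kills none of these elements. Take the subgroup on which $\theta$ and $\theta\sigma$ agree.
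\end{proof}

\begin{defi}
A totally geodesic subspace $X\subset\HH^n$ is \emph{rational} if its linear span is $V_X\otimes_K\R$ for a $K$-subspace $V_X\subset V$. We denote by $\Gamma_X$ the group of elements of $\Gamma$ acting trivially on $V_X^\perp$.
\end{defi}

The group $\Gamma_X$ is an arithmetic subgroup of the special orthogonal group of the anisotropic form $f|_{V_X}$. Hence $\Gamma_X\backslash X$ is a closed orientable hyperbolic manifold.

Below, a circle with a length metric counts as a hyperbolic manifold of dimension one.

\begin{defi}
An \emph{orthogonal complex} in a closed hyperbolic manifold $M$ is a connected space $Y$ with a map $\iota\colon Y\to M$ of the following kind.
\begin{itemize}
\item[(1)] $Y$ is glued from finitely many \emph{thick pieces}, which are closed hyperbolic manifolds, and finitely many \emph{thin pieces}, which are circles or compact hyperbolic surfaces with geodesic boundary.
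\item[(2)] The gluing is done by isometries along finitely many pairwise disjoint \emph{seams}. A seam is a point or a simple closed geodesic, and it belongs to exactly one thick piece and exactly one thin piece.
\item[(3)] On each piece $\iota$ is a totally geodesic isometric immersion. At each point of a seam, the normal spaces to the seam in the two pieces are mapped to mutually orthogonal subspaces.
\end{itemize}
\end{defi}

The universal cover $\widetilde Y$ is a union of \emph{blocks}, which are copies of the universal covers of the pieces. They are glued along the lifted seams in the pattern of a tree, whose vertices are the blocks and whose edges are the seams. Let $\delta(Y)$ be the infimum of the distances, measured in a thin block, between two distinct seams of that block. Let $R(Y)$ be the same infimum for thick blocks.

The next statement is a combination theorem of a familiar type, cf.~\cite{Gi},~\cite{BC}. We prove the form we need.

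\begin{prop}\label{glue}
For every $\delta>0$ there is a number $R_0(\delta)$ with the following property. If $\iota\colon Y\to M$ is an orthogonal complex with $\delta(Y)\ge\delta$ and $R(Y)\ge R_0(\delta)$, then a lift $D\colon\widetilde Y\to\widetilde M$ of $\iota$ is injective and is a quasi-isometric embedding. In particular, $\iota_*$ maps $\pi_1(Y)$ isomorphically onto a convex cocompact group $H$, and $Y$ embeds in $H\backslash\widetilde M$.
\end{prop}
\begin{proof}
Give $\widetilde Y$ the length metric. The map $D$ is 1-Lipschitz and embeds each block isometrically. Put $\kappa=(1-e^{-\delta})^2/8$ and $C=-\log\kappa$. We first show that
\begin{equation}\label{local}
Dp\ne Dq\quad\text{and}\quad\dist(Dp,Dq)\ge\dist(p,q)-C
\end{equation}
whenever $0<\dist(p,q)<R(Y)$. This is clear if $p$ and $q$ lie in a common block, so assume that they do not.

A geodesic from $p$ to $q$ cannot meet two seams of the same thick block. Hence there is a thin block $\Omega$ such that each of $p,q$ lies in $\Omega$ or in a thick block adjacent to $\Omega$. We may assume that $p\notin\Omega$. Let $X$ be the line or plane spanned by $D(\Omega)$, and let $p_0,q_0$ be the orthogonal projections of $Dp,Dq$ to $X$. By~(3), on the image of a thick block adjacent to $\Omega$ the projection to $X$ coincides with the projection to the image of the common seam. So $p_0,q_0\in D(\Omega)$, and the numbers
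$$
h=\dist(Dp,p_0)>0,\qquad s=\dist(p_0,q_0),\qquad h'=\dist(q_0,Dq)
$$
satisfy $\dist(p,q)\le h+s+h'$.

If $q\in\Omega$, then $h'=0$ and $\cosh\dist(Dp,Dq)=\cosh h\cosh s$. This number is greater than $1$ and at least $e^{h+s}/4$.

If $q\notin\Omega$, then $p_0$ and $q_0$ lie on the images of different seams, so $s\ge\delta$. In the hyperboloid model $Dp=p_0\cosh h+u\sinh h$ and $Dq=q_0\cosh h'+u'\sinh h'$, where $u,u'$ are unit vectors orthogonal to the span of $X$. Therefore
\begin{align*}
\cosh\dist(Dp,Dq)&\ge\cosh h\cosh h'\cosh s-\sinh h\sinh h'\\
&\ge 1+\cosh h\cosh h'(\cosh s-1)\ge1+\kappa e^{h+s+h'},
\end{align*}
where we used $\cosh s-1=e^s(1-e^{-s})^2/2$. Since $e^t\ge\cosh t$ for $t\ge0$, we obtain~\eqref{local} in both cases.

By the local-to-global principle~\cite[Chapitre 3, Th\'eor\`eme 1.4]{CDP}, there are constants $L,\lambda,C'$, depending only on $C$, such that a path in hyperbolic space is a $(\lambda,C')$-quasigeodesic provided that its restrictions to intervals of length at most $L$ are $(1,C)$-quasigeodesics. Take $R_0(\delta)>\max(L,\lambda C')$. By~\eqref{local} the principle applies to the images of geodesics of $\widetilde Y$, and gives
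$$
\dist(Dp,Dq)\ge\lambda^{-1}\dist(p,q)-C'\quad\text{for all }p,q\in\widetilde Y.
$$
The right-hand side is positive when $\dist(p,q)\ge R(Y)$. Together with~\eqref{local}, this shows that $D$ is injective. The last assertion follows because $D$ is equivariant and $\pi_1(Y)$ acts on $\widetilde Y$ freely, properly and cocompactly.
\end{proof}

The thin pieces of our main complex will be the following surfaces.

\begin{prop}\label{planar}
Let $P$ be a rational plane and $1\ne a\in\Gamma_P$. There are $1\ne x\in\Gamma_P$ and $\delta>0$ such that for every $d\ge2$ there is a compact connected oriented hyperbolic surface $\Sigma$ of genus zero with geodesic boundary, isometrically immersed in $\Gamma_P\backslash P$, with the following properties.
\begin{itemize}
\item[(a)] The oriented boundary of $\Sigma$ consists of $d$ curves representing the conjugacy class of $a^2$, $d$ curves representing that of $a^{-2}$, and two curves representing that of $x^d$.
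\item[(b)] Distinct boundary lines of the universal cover of $\Sigma$ are at distance at least $\delta$.
\end{itemize}
\end{prop}
\begin{proof}
Let $t$ be a high power of an element of $\Gamma_P$ whose axis crosses the axis of $a$, and put $b=ta^{-1}t^{-1}$. The axes of $a$ and $b$ are far apart, and they cross their common perpendicular in opposite directions. Write $a=\sigma_1\sigma_0$ and $b=\sigma_0\sigma_2$, where the $\sigma_i$ are reflections of $P$ and $\sigma_0$ is the reflection in the common perpendicular. The mirrors of $\sigma_1$ and $\sigma_2$ lie on the same side of the mirror of $\sigma_0$. As the axes are far apart, the three mirrors are pairwise ultraparallel and bound a common region. Hence $\langle a,b\rangle$ is free, and its convex core is a pair of pants $\Pi$ whose suitably oriented boundary represents $a$, $b$ and $x=(ab)^{-1}$.

Let $\Sigma$ be the regular cover of $\Pi$ given by the dihedral quotient $\langle a,b\mid a^2,b^2,(ab)^d\rangle$ of order $2d$. Its boundary is as in~(a). It has $2d+2$ boundary components and Euler characteristic $-2d$, so its genus is zero. Its universal cover is that of $\Pi$, which gives~(b) with $\delta$ independent of~$d$.
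\end{proof}

\section{Closed geodesics in virtual fibers}\label{sfib}

Here we construct the thick pieces. Each of them is a 3-manifold containing many closed geodesics which are far from one another, but become conjugate under every homomorphism to $U$. Virtual fibrations of totally geodesic 3-manifolds were used earlier by Kapovich~\cite{Ka} to prove that arithmetic lattices are noncoherent.

Let $N$ be a closed oriented hyperbolic 3-manifold. The \emph{Thurston norm} $\|\xi\|$ of a class $\xi\in H^1(N;\Z)$ is the minimum of $\sum\max(0,-\chi(F_i))$ over the embedded oriented surfaces dual to $\xi$, where the $F_i$ are the components of the surface.

\begin{theo}[{\cite{Th}, \cite[Corollary 6.13]{Ga}, \cite[Theorem 5.1]{Ag}}]\label{agol}
\hfill
\begin{itemize}
\item[(a)] The function $\|\cdot\|$ extends to a norm on $H^1(N;\R)$ whose unit ball is a polytope. An integral class comes from a fibration over the circle if and only if it lies in the open cone over one of certain top-dimensional faces, called the fibered faces.
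\item[(b)] Pullback to a finite cover multiplies the norm by the degree.
\item[(c)] If $\pi_1(N)$ is RFRS, then every nonzero class in $H^1(N;\Z)$ pulls back, in some finite cover, to the closed cone over a fibered face.
\end{itemize}
\end{theo}

\begin{prop}\label{fiber}
Let $W$ be a rational subspace of dimension $3$, and let $1\ne x\in\Gamma_W$ have a rational axis $\ell$. There are a subgroup $G\subset\Gamma_W$ of finite index, an epimorphism $\varphi\colon G\to\Z$ with finitely generated kernel, and an even number $d>0$ such that $x^d\in\ker\varphi$.
\end{prop}
\begin{proof}
Choose $v\in V_\ell$ with $f(v)>0$. Then $Q=W\cap v^\perp$ is a rational plane meeting $\ell$ orthogonally at a point $p$, and $\Gamma_Q\subset\Gamma_W$. Let $\delta$ be the translation length of $x$. By residual finiteness, $\Gamma_Q$ has a subgroup $\Lambda$ of finite index whose nontrivial elements move $p$ by at least $R_0(\delta)$. Put $S=\Lambda\backslash Q$, with the image of $p$ as the base point.

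Let $c$ be the circle obtained by identifying the ends of the segment $[p,x^2p]\subset\ell$. Attach to it two copies $S_1,S_2$ of $S$ by their base points, one at $p$ and the other at $xp$. We obtain an orthogonal complex $Y$ in $\Gamma_W\backslash W$ with the thin piece $c$ and the thick pieces $S_1,S_2$. By Proposition~\ref{glue}, $\pi_1(Y)$ is identified with a convex cocompact subgroup $H\subset\Gamma_W$ containing $x^2$, and $Y$ embeds in $H\backslash W$.

Take a compact subset of $W$ projecting onto $Y$. Let $T$ be the finite set of elements of $\Gamma_W\setminus H$ which do not move this subset off itself. Proposition~\ref{separ} gives a finite cover $N$ of $\Gamma_W\backslash W$ such that $Y$ embeds in $N$ and $\pi_1(N)$ retracts onto $H$. In $N$ the circle $c$ crosses each of the surfaces $S_1,S_2$ exactly once. Orient these surfaces so that their dual classes $\xi_1,\xi_2\in H^1(N;\Z)$ satisfy
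$$
\xi_1(x^2)=1,\qquad \xi_2(x^2)=-1.
$$

Consider a map $Y\to S$ which collapses $c$ and is an orientation-preserving homeomorphism on each $S_i$. Since $S$ is aspherical, the composite $\pi_1(N)\to H\to\pi_1(S)$ is induced by a map $N\to S$, and this map has degree one on each $S_i$. It therefore has total degree $2$ on any surface dual to $\xi_1+\xi_2$. By Kneser's inequality~\cite{Kn}, a closed connected oriented surface $F$ mapping to $S$ with degree $\nu$ satisfies $\max(0,-\chi(F))\ge|\nu\chi(S)|$. Thus $\|\xi_1+\xi_2\|\ge2|\chi(S)|\ge\|\xi_1\|+\|\xi_2\|$, and so
\begin{equation}\label{additive}
\|\xi_1+\xi_2\|=\|\xi_1\|+\|\xi_2\|>0.
\end{equation}

By Theorem~\ref{agol}(c) there is a finite cover $G\backslash W$ of $N$ in which $\xi_1+\xi_2$ lies in the closed cone $\mathcal C$ over a fibered face. We keep the same letters for the pullbacks; they still satisfy~\eqref{additive} by Theorem~\ref{agol}(b). There is a linear function $\epsilon\le\|\cdot\|$ such that $\mathcal C=\{\xi\colon\epsilon(\xi)=\|\xi\|\}$. Now~\eqref{additive} gives $\epsilon(\xi_1)+\epsilon(\xi_2)=\|\xi_1\|+\|\xi_2\|$, so both $\xi_1$ and $\xi_2$ lie in $\mathcal C$.

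Choose an even $d>0$ with $x^d\in G$. The linear function $\xi\mapsto\xi(x^d)$ takes both signs on $\mathcal C$, hence on its interior, which is convex. So the rational hyperplane $\xi(x^d)=0$ meets the interior of $\mathcal C$, and the intersection contains a primitive integral class $\varphi$. Its kernel is the fundamental group of a fiber.
\end{proof}

We now pass to a cyclic cover along the fibration which acquires no new classes of degree one. Part~(c) below is a variant of Stallings' theorem~\cite{St}.

\begin{prop}\label{cyclic}
In the notation of Proposition~\ref{fiber}, put $y=x^d$. For any $R>0$ and $m_0$ there are a subgroup $A\subset G$ of finite index, a normal subgroup $B\subset A$ containing $y$, an element $\tau\in A$ and a homomorphism $\psi\colon A\to\Z$ such that:
\begin{itemize}
\item[(a)] $A/B$ is generated by $\tau$ and has prime order $m\ge m_0$ with $m\ne\chr\ko$; moreover, $\psi(y)=1$ and $\psi(\tau)=0$;
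\item[(b)] $\dist(\ell,g\ell)\ge R$ for all $g\in A\setminus\langle y\rangle$;
\item[(c)] for every $k$, every homomorphism $B\to U_{k+1}(\ko)$ extends to~$A$.
\end{itemize}
\end{prop}
\begin{proof}
The group $\langle y\rangle$ acts cocompactly on $\ell$. Hence the elements $g\in G\setminus\langle y\rangle$ with $\dist(\ell,g\ell)<R$ form finitely many double cosets of $\langle y\rangle$. Apply Proposition~\ref{separ} to $H=\langle y\rangle$ and a set $T$ of representatives. We obtain a subgroup $A$ satisfying~(b) and a homomorphism $\psi\colon A\to\Z$ with $\psi(y)=1$.

Rescale $\varphi|_A$ so that it maps onto $\Z$. Its kernel $F$ is finitely generated and contains $y$. Choose $\tau\in A$ with $\varphi(\tau)=1$. After multiplying $\tau$ by a power of $y$, we have $\psi(\tau)=0$.

Let $\mu$ be the automorphism of the finite-dimensional space $H^1(F;\ko)$ induced by $\tau$. The polynomials $1+t+\cdots+t^{m-1}$, for different primes $m$, are pairwise coprime in $\ko[t]$. So we can choose a prime $m\ge m_0$, $m\ne\chr\ko$, for which $1+\mu+\cdots+\mu^{m-1}$ is invertible. Let $B=\{g\in A\colon\varphi(g)\in m\Z\}$. Then (a) holds. Since $A=F\rtimes\langle\tau\rangle$ and $B=F\rtimes\langle\tau^m\rangle$, we have
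$$
\dim H^1(B;\ko)=1+\dim\ker(\mu^m-1)=1+\dim\ker(\mu-1)=\dim H^1(A;\ko).
$$
By the transfer, the restriction $H^*(A;\ko)\to H^*(B;\ko)$ is injective. Hence it is bijective in degree one.

To prove (c), let $\rho\colon B\to U$ be given, and suppose that its reduction modulo $U^i$ has been extended to $A$; for $i=1$ there is nothing to do. The obstruction to lifting this extension to $U/U^{i+1}$ lies in $H^2(A;U^i/U^{i+1})$, with trivial action on the coefficients. It vanishes on $B$, so it is zero. Any lift differs on $B$ from $\rho$ modulo $U^{i+1}$ by a homomorphism $B\to U^i/U^{i+1}$. This homomorphism extends to $A$, and we use the extension to correct the lift. After $k$ steps we obtain an extension of~$\rho$.
\end{proof}

By (a) and (b), the lines $g\ell$, $g\in A$, project to $m$ disjoint simple closed geodesics in $B\backslash W$. They represent the elements
$$
\tau^iy\tau^{-i}\in B,\qquad 0\le i<m.
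$$
We call them the \emph{marked geodesics}.

\section{Massey products}

We now combine the pieces and prove the main result, Theorem~\ref{main}. We first record how nontrivial products pass from one group to another.

\begin{prop}\label{retract}
\hfill
\begin{itemize}
\item[(a)] If a retract $H$ of a group $\pi$ has a nontrivial $k$-fold Massey product, then so does $\pi$.
\item[(b)] If $\Phi$ is a free group and $H*\Phi$ has a nontrivial $k$-fold Massey product, then so does~$H$.
\end{itemize}
\end{prop}
\begin{proof}
We use Theorem~\ref{dwyer}. In~(a), compose the given homomorphism $\bar\rho\colon H\to U/U^k$ with the retraction. A homomorphism $\pi\to U$ with the same superdiagonal would restrict to one on $H$ with the superdiagonal of $\bar\rho$. In~(b), restrict the given homomorphism $\bar\rho\colon H*\Phi\to U/U^k$ to $H$. A homomorphism $H\to U$ with the same superdiagonal, together with any lift of $\bar\rho|_\Phi$, would give a homomorphism $H*\Phi\to U$ with the superdiagonal of $\bar\rho$.
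\end{proof}

The following example shows why we need surfaces of genus zero.

\begin{exam}\label{handle}
Suppose that two generators $a,b$ of a group occur in just one defining relation, which has the form $[a,b]\,w=1$ with $w$ a word in the other generators. Suppose also that $\alpha_1,\ldots,\alpha_k$ vanish on $a$ and $b$. For $k\ge4$ the matrices $I+\lambda E_{1,3}$ and $I+E_{3,k+1}$ lie in $U^2$, and their commutator runs through all of $U^k$ as $\lambda$ varies. Using them as the images of $a$ and $b$, we can solve the relation in $U$ whenever the image of $w$ lies in $U^k$. In this way a single handle on a surface can absorb a product of order $k\ge4$ into its indeterminacy.
\end{exam}

\begin{theo}\label{main}
Let $M$ be a closed arithmetic hyperbolic manifold of simplest type and dimension $n\ge4$. Let $\ko$ be a field with $\chr\ko\ne2$, and let $r\ge3$. Then $M$ has a finite cover $M'$ such that for every $k$ with $3\le k\le r$ there are classes $\alpha_1,\ldots,\alpha_k\in H^1(M';\ko)$ whose Massey product $\langle\alpha_1,\ldots,\alpha_k\rangle$ is defined and does not contain zero.
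\end{theo}
\begin{proof}
We may assume that $M=\Gamma\backslash\HH^n$ with $\Gamma$ as in Section~2. We build an orthogonal complex with $r$ levels, in which passing from one level to the next amounts to taking a commutator. This is the pattern of a half-grope, cf.~\cite{FT}.

\smallskip
\emph{Step 1. Choice of the pieces.} Fix a rational plane $P$. Since $\dim V_P^\perp=n-2\ge2$, we can fix a two-dimensional $K$-subspace $V_0\subset V_P^\perp$. A nontrivial element $x\in\Gamma_P$ is a hyperbolic translation of $P$. Its axis $\ell$ is rational, with $V_\ell=(x-1)V$, and $x$ acts trivially on $V_\ell^\perp$. Let $W(x)$ be the rational three-dimensional subspace given by $V_\ell\oplus V_0$. Then $x\in\Gamma_{W(x)}$, and $W(x)$ meets $P$ orthogonally along $\ell$.

Choose any $1\ne x_1\in\Gamma_P$. Suppose that $x_j$ has been chosen, and let $\ell_j$ be its axis. Apply Proposition~\ref{fiber} to $x_j$ and $W_j=W(x_j)$. This gives a group $G_j$, an epimorphism $\varphi_j$ and an even number $d_j$. Put $y_j=x_j^{d_j}$. If $j<r$, apply Proposition~\ref{planar} to $a=x_j^{d_j/2}$, and call the resulting element and number $x_{j+1}$ and $\delta_j$.

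When all $d_j$ are known, let $\Sigma_j$, $1\le j<r$, be the surface given by Proposition~\ref{planar} for $a=x_j^{d_j/2}$ and $d=d_{j+1}$. It has $d_{j+1}$ boundary curves representing $y_j$ and $d_{j+1}$ curves representing $y_j^{-1}$; we call these the \emph{lower} curves. Its two remaining boundary curves, the \emph{upper} ones, represent $y_{j+1}$. Let $\Sigma'_j$ be a second copy of $\Sigma_j$.

Finally, put $\delta=\min\delta_j$. Apply Proposition~\ref{cyclic} to each $G_j$, with $R=R_0(\delta)$ and $m_0=4\max d_i+4$. We obtain $A_j,B_j,\tau_j,\psi_j$, and closed 3-manifolds $N_j=B_j\backslash W_j$, each with at least $m_0$ marked geodesics.

\smallskip
\emph{Step 2. The complex.} For $1\le j<r$, glue the lower curves of $\Sigma_j$ and $\Sigma'_j$ to marked geodesics of $N_j$, and their upper curves to marked geodesics of $N_{j+1}$. Use each marked geodesic at most once; this is possible by the choice of $m_0$.

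The gluing maps are as follows. A boundary curve to be glued to $N_j$ is the quotient of a line $g\ell_j\subset P$ by $\langle gy_jg^{-1}\rangle$, where $g\in\Gamma_P$. A marked geodesic is the quotient of $\tau_j^i\ell_j\subset W_j$ by $\langle\tau_j^iy_j\tau_j^{-i}\rangle$. The element $\tau_j^ig^{-1}\in\Gamma$ induces an isometry between these circles which commutes with their maps to $M$. It carries $P$ to $\tau_j^iP$, and this plane meets $W_j=\tau_j^iW_j$ orthogonally along $\tau_j^i\ell_j$.

We obtain an orthogonal complex $Y$ in $M$ with thick pieces $N_j$ and thin pieces $\Sigma_j,\Sigma_j'$. By Propositions~\ref{planar}(b) and~\ref{cyclic}(b), we have $\delta(Y)\ge\delta$ and $R(Y)\ge R_0(\delta)$. So $H=\pi_1(Y)$ is a convex cocompact subgroup of $\Gamma$ by Proposition~\ref{glue}. By Theorem~\ref{special}(b) it is a retract of a subgroup $\Gamma'\subset\Gamma$ of finite index. We set $M'=\Gamma'\backslash\HH^n$.

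Choose a base point off the seams in each piece of $Y$, and identify all these points. The fundamental group of the resulting space is $\widehat H=H*\Phi$ with $\Phi$ free. By Proposition~\ref{retract}, it suffices to find a nontrivial $k$-fold product in $\widehat H$ for each $3\le k\le r$.

The fundamental group of a thin piece is generated by its oriented boundary loops, with the single relation that their product is trivial. The loops can be chosen so that they occur in this product in any prescribed order. By van Kampen's theorem, $\widehat H$ is therefore the quotient of the free product of $B_1,\ldots,B_r$ and the free group on letters $s_e$, one for each seam $e$, by the relations
\begin{equation}\label{rel}
\prod_{e\subset\partial\Sigma}s_ew_es_e^{-1}=1,\qquad \Sigma\in\{\Sigma_j,\Sigma'_j\colon 1\le j<r\}.
\end{equation}
For $\Sigma=\Sigma_j$ or $\Sigma_j'$ we order the seams so that $w_e$ has the form
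$$
\tau_j^iy_j\tau_j^{-i},\qquad \tau_j^iy_j^{-1}\tau_j^{-i},\qquad \tau_{j+1}^iy_{j+1}\tau_{j+1}^{-i}
$$
for the first $d_{j+1}$ seams, the next $d_{j+1}$ seams and the last two seams, respectively. The exponent $i$ depends on $e$.

\smallskip
\emph{Step 3. The product is defined.} Fix $k$ with $3\le k\le r$ and let $U=U_{k+1}(\ko)$. Put
$$
u_j=I+E_{1,j+1}\in U^j\quad(1\le j\le k),\qquad g_j=I+2E_{j+1,j+2}\quad(1\le j<k),
$$
and $u_j=I$ for $j>k$. The matrices $u_j$ commute with one another, and
\begin{equation}\label{conj}
g_ju_jg_j^{-1}=I+E_{1,j+1}-2E_{1,j+2}=u_ju_{j+1}^{-2}.
\end{equation}
Call the surfaces $\Sigma_1,\ldots,\Sigma_{k-1}$ and $\Sigma'_1,\ldots,\Sigma'_{k-2}$ \emph{twisted}. Note that $\Sigma'_{k-1}$ is not twisted.

Send $b\in B_j$ to $u_j^{\psi_j(b)}$. If $e$ is the first seam of a twisted surface $\Sigma_j$ or $\Sigma'_j$, send $s_e$ to $g_j$. Send all other letters $s_e$ to $I$. Since $\psi_j(\tau_j^iy_j\tau_j^{-i})=1$, formula~\eqref{conj} shows that for a twisted surface the left-hand side of~\eqref{rel} goes to
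$$
(u_ju_{j+1}^{-2})\,u_j^{d_{j+1}-1}\,u_j^{-d_{j+1}}\,u_{j+1}^2=I.
$$
For any other surface it goes to $u_{j+1}^2$ with $j\ge k-1$, which lies in $U^k$. So we have defined a homomorphism $\bar\rho\colon\widehat H\to U/U^k$. Write its superdiagonal as $(-\alpha_1,\ldots,-\alpha_k)$. By Theorem~\ref{dwyer}, the product $\langle\alpha_1,\ldots,\alpha_k\rangle$ is defined.

\smallskip
\emph{Step 4. The product does not contain zero.} Otherwise there is a homomorphism $\rho\colon\widehat H\to U$ congruent to $\bar\rho$ modulo $U^2$. By Proposition~\ref{cyclic}(c), the homomorphism $B_j\to U$ given by $\rho$ extends to $\rho_j\colon A_j\to U$. Modulo $U^2$, the homomorphisms $\rho_j$ and $u_j^{\psi_j}$ agree on $B_j$. As the index of $B_j$ in $A_j$ is invertible in $\ko$, they agree on $A_j$. Hence $\rho_j(\tau_j)\in U^2$.

Put $v_j=\rho(y_j)$, and apply $\rho$ to the relation~\eqref{rel} of $\Sigma_j$ or $\Sigma'_j$. Each lower seam contributes a factor $c_ev_j^{\pm1}c_e^{-1}$, where $c_e=\rho(s_e)\rho_j(\tau_j)^i$. We have $c_e\in g_jU^2$ for the first seam of a twisted surface, and $c_e\in U^2$ in all other cases. Each of the two upper seams contributes a conjugate of $v_{j+1}$.

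We claim that
\begin{equation}\label{claim}
v_j\equiv u_j\pmod{U^{j+1}}\qquad\text{for }1\le j\le k.
\end{equation}
For $j=1$ this holds by the choice of $\rho$. Assume it for some $j<k$, and compute modulo $U^{j+2}$. There $U^2$ commutes with $v_j\in U^j$, and $u_j^{-1}v_j\in U^{j+1}$ is central. So $c_ev_jc_e^{-1}\equiv v_j$ if $c_e\in U^2$, while~\eqref{conj} gives $c_ev_jc_e^{-1}\equiv v_ju_{j+1}^{-2}$ if $c_e\in g_jU^2$. The element $u_{j+1}$ is central modulo $U^{j+2}$, and the exponents of $v_j$ add up to zero. Thus the relation says that
\begin{equation}\label{two}
\text{a product of two conjugates of $v_{j+1}$ is}\ \equiv u_{j+1}^{2\varepsilon}\pmod{U^{j+2}},
\end{equation}
where $\varepsilon=1$ for a twisted surface and $\varepsilon=0$ otherwise.

If $v_{j+1}\in U^i$, then the product in~\eqref{two} is congruent to $v_{j+1}^2$ modulo $U^{i+1}$. Squaring is bijective on $U^i/U^{i+1}$, because $\chr\ko\ne2$. Using this for $i=1,\ldots,j$ in turn, we find that $v_{j+1}\in U^{j+1}$. Using it once more, for $i=j+1$, we get
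\begin{equation}\label{next}
v_{j+1}\equiv u_{j+1}^{\varepsilon}\pmod{U^{j+2}}.
\end{equation}
Since $\Sigma_j$ is twisted, this proves~\eqref{claim} for $j+1$.

Now take $j=k-1$, so that $U^{j+2}=\{I\}$. For the twisted surface $\Sigma_{k-1}$, formula~\eqref{next} gives $v_k=u_k\ne I$. For the surface $\Sigma'_{k-1}$, which is not twisted, it gives $v_k=I$. This contradiction completes the proof.
\end{proof}

\begin{rema}
The assumption $n\ge4$ was used only to find the subspace $V_0$ in Step~1, and the assumption $\chr\ko\ne2$ only to pass from~\eqref{two} to~\eqref{next}. We do not know whether the theorem holds for $n=3$ or in characteristic~2. Nor does the proof show that $M'$ can be taken to be a congruence cover.
\end{rema}

Theorem~\ref{main} also applies beyond arithmetic manifolds.

\begin{coro}\label{general}
Let $X$ be a closed aspherical manifold whose fundamental group is word-hyperbolic and has a compact special subgroup of finite index. Suppose that $\pi_1(X)$ contains, as a quasiconvex subgroup, the fundamental group $\Gamma_0$ of a closed arithmetic hyperbolic manifold of simplest type and dimension at least $4$. Then the conclusion of Theorem~\ref{main} holds for $X$.
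\end{coro}
\begin{proof}
Let $\pi\subset\pi_1(X)$ be a compact special subgroup of finite index. By Theorem~\ref{main}, some subgroup $\Gamma'$ of finite index in $\Gamma_0\cap\pi$ has nontrivial products of all orders $3,\ldots,r$. It is quasiconvex in $\pi$, hence a retract of a subgroup of finite index in $\pi$. It remains to apply Proposition~\ref{retract}(a).
\end{proof}

For example, the closed nonarithmetic hyperbolic $n$-manifolds of Gromov and Piatetski-Shapiro~\cite{GPS} are glued from arithmetic pieces along closed totally geodesic hypersurfaces of simplest type, and their fundamental groups have compact special subgroups of finite index~\cite{BHW}. So for $n\ge5$ they too have finite covers with nontrivial Massey products of all orders from $3$ up to any given bound.

\begin{thebibliography}{99}

\bibitem{Ag} Ian Agol. \emph{Criteria for virtual fibering}, J. Topol. \textbf{1} (2008), no.~2, 269--284; arXiv:0707.4522.

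\bibitem{BC} Mark Baker and Daryl Cooper. \emph{A combination theorem for convex hyperbolic manifolds, with applications to surfaces in 3-manifolds}, J. Topol. \textbf{1} (2008), no.~3, 603--642.

\bibitem{BHW} Nicolas Bergeron, Fr\'ed\'eric Haglund and Daniel T. Wise. \emph{Hyperplane sections in arithmetic hyperbolic manifolds}, J. Lond. Math. Soc. (2) \textbf{83} (2011), no.~2, 431--448.

\bibitem{CDP} Michel Coornaert, Thomas Delzant and Athanase Papadopoulos. \emph{G\'eom\'etrie et th\'eorie des groupes}, Lecture Notes in Math. 1441, Springer, Berlin, 1990.

\bibitem{DGMS} Pierre Deligne, Phillip Griffiths, John Morgan and Dennis Sullivan. \emph{Real homotopy theory of K\"ahler manifolds}, Invent. Math. \textbf{29} (1975), 245--274.

\bibitem{Dw} William G. Dwyer. \emph{Homology, Massey products and maps between groups}, J. Pure Appl. Algebra \textbf{6} (1975), 177--190.

\bibitem{FT} Michael H. Freedman and Peter Teichner. \emph{4-manifold topology II: Dwyer's filtration and surgery kernels}, Invent. Math. \textbf{122} (1995), 531--557.

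\bibitem{Ga} David Gabai. \emph{Foliations and the topology of 3-manifolds}, J. Differential Geom. \textbf{18} (1983), 445--503.

\bibitem{Gi} Rita Gitik. \emph{Ping-pong on negatively curved groups}, J. Algebra \textbf{217} (1999), 65--72.

\bibitem{GPS} Mikhael Gromov and Ilya Piatetski-Shapiro. \emph{Non-arithmetic groups in Lobachevsky spaces}, Publ. Math. IH\'ES \textbf{66} (1987), 93--103.

\bibitem{Ha} Fr\'ed\'eric Haglund. \emph{Finite index subgroups of graph products}, Geom. Dedicata \textbf{135} (2008), 167--209.

\bibitem{HW} Fr\'ed\'eric Haglund and Daniel T. Wise. \emph{Special cube complexes}, Geom. Funct. Anal. \textbf{17} (2008), 1551--1620.

\bibitem{Ka} Michael Kapovich. \emph{Noncoherence of arithmetic hyperbolic lattices}, Geom. Topol. \textbf{17} (2013), 39--71; arXiv:1005.4135.

\bibitem{Kn} Hellmuth Kneser. \emph{Die kleinste Bedeckungszahl innerhalb einer Klasse von Fl\"achenabbildungen}, Math. Ann. \textbf{103} (1930), 347--358.

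\bibitem{Kr} David Kraines. \emph{Massey higher products}, Trans. Amer. Math. Soc. \textbf{124} (1966), 431--449.

\bibitem{MSZ} Aleksandar Milivojevi\'c, Jonas Stelzig and Leopold Zoller. \emph{Poincar\'e dualization and Massey products}, arXiv:2203.15098.

\bibitem{Mo} Dave Witte Morris. \emph{Introduction to Arithmetic Groups}, Deductive Press, 2015.

\bibitem{My} Robert Myers. \emph{Homology cobordisms, link concordances, and hyperbolic 3-manifolds}, Trans. Amer. Math. Soc. \textbf{278} (1983), 271--288.

\bibitem{St} John Stallings. \emph{Homology and central series of groups}, J. Algebra \textbf{2} (1965), 170--181.

\bibitem{Sun} Hongbin Sun. \emph{Virtual domination of 3-manifolds}, Geom. Topol. \textbf{19} (2015), 2277--2328.

\bibitem{Ta} Laurence R. Taylor. \emph{Controlling indeterminacy in Massey triple products}, Geom. Dedicata \textbf{148} (2010), 371--389.

\bibitem{Th} William P. Thurston. \emph{A norm for the homology of 3-manifolds}, Mem. Amer. Math. Soc. \textbf{59} (1986), no.~339, 99--130.

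\end{thebibliography}
\end{document}
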